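\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\title{A short proof of the Lescure--Meyniel conjecture\protect\\ for independence number two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Deng and Wu showed that $K_{\chi(G)}$ is strongly immersed in $G$ whenever $\alpha(G)\leq2$. We give a short, self-contained proof, in which one Kempe-chain argument replaces the use of stable partitions, list edge-colouring and the Gallai--Edmonds decomposition.
\end{abstract}

\section{Introduction}
Graphs are finite and have no loops or parallel edges. An \emph{immersion} of $K_t$ in a graph $G$ is a set of $t$ vertices, called the \emph{branch set}, together with edge-disjoint paths of $G$, one joining each pair of these vertices. It is \emph{strong} when no path has an internal vertex in the branch set. The notation $G\succeq_s K_t$ means that a strong immersion exists.

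The analogue of Hadwiger's conjecture for strong immersions reads as follows.
\begin{conjecture}[Lescure and Meyniel~{\cite{LM}}]\label{conj:LM}
$G\succeq_s K_{\chi(G)}$ holds for all graphs $G$.
\end{conjecture}
The version without the word ``strong'' is due to Abu-Khzam and Langston~\cite{AKL}. Our purpose is to give a simpler proof of the following case.
\begin{theorem}[Deng and Wu~{\cite{DW}}]\label{thm:main}
Every graph $G$ with $\alpha(G)\leq2$ satisfies $G\succeq_s K_{\chi(G)}$.
\end{theorem}
On $n$ vertices, this yields a strong clique immersion of order $\lceil n/2\rceil$. The earlier bounds were $\lceil n/3\rceil$, by Vergara~\cite{V}, and $2\lfloor n/5\rfloor$, by Gauthier, Le and Wollan~\cite{GLW}. Botler et al.~\cite{B} reached $\chi(G)$ under a restriction on the maximum degree, and Dahlke~\cite{D} reached it for immersions that need not be strong. For strong immersions with all paths odd, Bustamante~\cite{Bu} has obtained order $\lceil(2n+2)/5\rceil$ when $G$ has an edge.

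We keep the inductive framework of~\cite{D}, in the form given in~\cite{DW}. In particular, the choice of branch vertices, the count in Lemma~\ref{lem:count} and the shapes of the paths come from those papers. The difficulty is that two of the natural paths may compete for an edge. Deng and Wu resolve these conflicts by decomposing an auxiliary graph, using Tan's stable partitions~\cite{T} and the edge orders of Borodin, Kostochka and Woodall~\cite{BKW}. A parity obstruction then requires an optimised matching and selection of resources, an exchange lemma, and a case analysis based on the Gallai--Edmonds theorem.

The new ingredient here is Lemma~\ref{lem:packing}, which replaces all of these steps. It asks for a packing instead of a decomposition, has no degree hypothesis, and applies to whichever matching and branch set the induction supplies. No outside theorem is needed.

The lemma draws on several known ideas. Its recolouring step is the one in K\H{o}nig's edge-colouring theorem. Counting the prescribed colours seen at each vertex is the potential method of Christiansen~\cite{C}; see also Dhawan~\cite{Dh}. Odd cycles carrying two colours occur in the work of Mkrtchyan and Steffen~\cite{MS} and of Cornaz and Nguyen~\cite{CN}. Conclusion~(c) resembles the non-adjacency of marked vertices in the proof of~\cite[Lemma 2.7]{D}.

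Section~\ref{sec:packing} contains the packing lemma. We use it in Section~\ref{sec:extension} to extend an immersion, and carry out the induction in Section~\ref{sec:main}.

\subsection*{Notation and preliminaries}
We abbreviate $\{1,\ldots,t\}$ to $[t]$, $xy\in E(H)$ to $xy\in H$, and $|N_H(x)\cap S|$ to $d_H(x,S)$. The size of a maximum matching of $H$ is $\nu(H)$. The null graph counts as an immersion of $K_0$. If $\alpha(G)\leq2$, then $H=\overline G$ is triangle-free, and every colour class of $G$ is a vertex or an edge of $H$. Therefore
\begin{equation}\label{eq:chi}
\chi(G[X])=|X|-\nu(H[X])\qquad(X\subseteq V(G)).
\end{equation}
We need one step from the standard proof of Gallai's lemma (see~\cite{LP}), and include it for completeness.

\begin{lemma}\label{lem:gallai}
Let $F$ be a maximum matching of a graph $H$. If a vertex $p$ has two neighbours missed by $F$, then every maximum matching covers $p$.
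\end{lemma}
\begin{proof}
By maximality, $F$ covers $p$. Suppose that a maximum matching $F'$ misses $p$. The component of $F\mathbin{\triangle}F'$ containing $p$ is a path starting at $p$. Its length is even, since otherwise it would augment $F'$. Switching $F$ along this path gives a maximum matching that misses $p$ and covers just one vertex missed by $F$. This matching also misses a neighbour of $p$, so it can be enlarged, a contradiction.
\end{proof}

\section{Kempe chains and packings}\label{sec:packing}
Let $Q$ be a graph, let $W$ be a finite set of colours, and let $L_i\subseteq W$ for each $i\in V(Q)$. A \emph{piece} is either a single edge of $Q$ with one colour, or an odd cycle of $Q$ with two distinct colours. Both colours of a cycle belong to the cycle as a whole. A \emph{packing} is a family of edge-disjoint pieces in which any two pieces with a common vertex have no common colour.

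Given a packing, a colour is \emph{present} at $i$ if it belongs to a piece containing $i$, and \emph{absent} otherwise. The vertex $i$ is \emph{saturated} if every colour in $L_i$ is present at $i$.

\begin{lemma}\label{lem:packing}
There is a packing such that
\begin{enumerate}[label=\textup{(\alph*)},topsep=3pt,itemsep=2pt]
\item the colour of each single edge $ij$ lies in $L_i\cup L_j$;
\item both colours of each cycle lie in $L_i$ for every vertex $i$ of that cycle;
\item every edge of $Q$ that lies in no piece has a saturated end.
\end{enumerate}
\end{lemma}
\begin{proof}
Define the \emph{score} of a packing to be
\[
\bigl|\{(i,w):w\in L_i\text{ and $w$ is present at }i\}\bigr|-\tfrac32\,(\text{number of cycle pieces}).
\]
Take a packing of maximum score and, subject to this, with the fewest pieces. Deleting a single edge that violates (a) would not change the score, so (a) holds.

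Let $K$ be a cycle piece with colours $a,b$, and let $uu'$ be an edge of $K$. To \emph{open} $K$, replace it by the single edges of the even path $K-uu'$, coloured $b,a,\ldots,b,a$ from $u$ to $u'$. The result is a packing. The only changes in presence are that $a$ becomes absent at $u$ and $b$ becomes absent at $u'$. Removing the cycle gains $\frac32$, so maximality forces $a\in L_u$ and $b\in L_{u'}$. As the vertex $u$ and the colour $a$ of $K$ were arbitrary, (b) follows. Moreover, opening a cycle lowers the score by exactly $\frac12$.

Suppose that (c) fails for an edge $xy$. Choose $a\in L_x$ absent at $x$ and $b\in L_y$ absent at $y$. Then $a\neq b$, or we could raise the score by adding $xy$ with this colour. The single edges coloured $a$ or $b$ form a graph of maximum degree at most two, in which $x$ and $y$ have degree at most one. The component of $y$ is thus a path $T$ from $y$ to some vertex $u$, coloured $a,b,a,\ldots$ in this order. Possibly $u=y$.

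\smallskip\noindent\textbf{Case 1.} $u=x$.

The last edge of $T$ has colour $b$, so $T+xy$ is an odd cycle. Replace the edges of $T$ by this cycle, with colours $a,b$. We obtain a packing in which $x$ gains $a$, $y$ gains $b$, and no colour is lost. The score rises by $2-\frac32$, a contradiction.

\smallskip\noindent\textbf{Case 2.} $u\neq x$.

Here $x\notin V(T)$. Let $t\in\{a,b\}$ be the colour that would come next along $T$, with $t=a$ if $u=y$. No single edge at $u$ has colour $t$. If a cycle piece through $u$ has colour $t$, open it so that $t$ becomes absent at $u$. This costs $\frac12$, leaves the edges of $T$ untouched, and makes no absent colour present.

Now $a$ is absent at $x$, $b$ at $y$, and $t$ at $u$. Hence we may interchange $a$ and $b$ on $T$ and add $xy$ with colour $a$, obtaining a packing. If $u=y$, then $x$ gains $a$ and no colour is lost. If $u\neq y$, then $x$ gains $a$, $y$ gains $b$, and the only loss is one colour at $u$. In total the score rises by at least $1-\frac12$, again a contradiction.
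\end{proof}

\section{Extending an immersion}\label{sec:extension}
\begin{theorem}\label{thm:extend}
Let $G$ be the complement of a triangle-free graph $H$, and let
\[
V(H)=\{v\}\sqcup P\sqcup C\sqcup W\sqcup Z,\qquad P=N_H(v)=\{p_1,\ldots,p_D\},\qquad C=\{c_1,\ldots,c_D\},
\]
where $|P|=|C|=D$. Suppose that
\begin{equation}\label{eq:hyp}
p_ic_i\in H,\qquad d_H(c_i)\leq D,\qquad d_H(p_i,W\cup Z)\leq|Z|\qquad(i\in[D]).
\end{equation}
If $W$ is the branch set of a strong clique immersion in $G[W\cup Z]$, then $\{v\}\cup C\cup W$ is the branch set of one in $G$.
\end{theorem}
These hypotheses remain in force until the end of the section. As $H$ has no triangle, two vertices with a common neighbour in $H$ are adjacent in $G$. In particular, $P$ is a clique of $G$.

\subsection{Counting resources}
For $i\in[D]$, let
\[
L_i=N_H(c_i)\cap W,\qquad M_i=N_H(p_i)\cap W.
\]
These sets are disjoint because $p_ic_i\in H$. The main task is to join $c_i$ to every vertex of $L_i$. Define the set of \emph{resources} of $i$ by
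\[
S_i=\{p_j:j\neq i,\ c_ip_j\in G,\ c_ic_j\in G\}\cup\{z\in Z:c_iz\in G,\ p_iz\in G\}.
\]
For $s\in S_i$ and $w\in L_i$, the sequence $c_i-s-p_i-w$ is a path of $G$.

\begin{lemma}\label{lem:count}
$|S_i|\geq|L_i|+|M_i|$ for every $i\in[D]$.
\end{lemma}
\begin{proof}
If $p_j\notin S_i$, then $N_H(c_i)$ meets $\{p_j,c_j\}$; this includes the case $j=i$. If $z\in Z\setminus S_i$, then $z\in N_H(c_i)\cup N_H(p_i)$. Consequently
\[
|S_i|\geq\bigl(D-d_H(c_i,P\cup C\cup Z)\bigr)+\bigl(|Z|-d_H(p_i,Z)\bigr).
\]
By~\eqref{eq:hyp}, the first term is at least $|L_i|$ and the second is at least $|M_i|$.
\end{proof}

\subsection{Routing the missing pairs}
Let $Q$ be the graph on $[D]$ in which $ij$ is an edge when $p_j\in S_i$ and $p_i\in S_j$. Its edges record where two paths may compete for $p_ip_j$. Fix a packing given by Lemma~\ref{lem:packing} for $Q$, the colour set $W$ and the sets $L_i$.

On each cycle piece, assign one direction of travel to one colour and the opposite direction to the other. When $w$ is present at $i$, let $\sigma_w(i)$ be the next vertex on the piece of colour $w$ containing $i$: the other end of a single edge, or the successor on a cycle in the direction of $w$. For fixed $w$, the map $\sigma_w$ permutes the vertices at which $w$ is present. For fixed $i$, the vertices $\sigma_w(i)$ are distinct neighbours of $i$ in $Q$, since the pieces are edge-disjoint. By Lemma~\ref{lem:count}, we can therefore choose an injection $f_i:L_i\cup M_i\to S_i$ such that
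\[
f_i(w)=p_{\sigma_w(i)}\qquad\text{whenever $w\in L_i\cup M_i$ is present at $i$.}
\]
For $w\in L_i$, define a path of $G$ by
\[
R(i,w)=
\begin{cases}
c_i-f_i(w)-w,&\text{if $w$ is present at $i$ and $w\notin M_{\sigma_w(i)}$},\\
c_i-f_i(w)-p_i-w,&\text{otherwise}.
\end{cases}
\]
Call the first kind \emph{short} and the second \emph{long}. Lemma~\ref{lem:packing}(b) and $L_j\cap M_j=\varnothing$ give the following.
\begin{enumerate}[label=$(*)$,topsep=3pt]
\item If $R(i,w)$ is long and $w$ is present at $i$, then the piece of colour $w$ containing $i$ is a single edge $ij$, and $w\in M_j$.
\end{enumerate}

\begin{proposition}\label{prop:routes}
The paths $R(i,w)$, for $i\in[D]$ and $w\in L_i$, are pairwise edge-disjoint.
\end{proposition}
\begin{proof}
There are three kinds of edge to consider.
\begin{enumerate}[label=(\roman*),topsep=3pt,itemsep=3pt]
\item An edge $c_is$ with $s\in P\cup Z$, or $p_is$ with $s\in Z$, can lie only on the path $R(i,w)$ with $f_i(w)=s$. There is at most one such $w$.

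\item An edge $p_jw$ with $w\in W$ can lie only on a long path $R(j,w)$ or on a short path $R(i,w)$ with $\sigma_w(i)=j$, and there is at most one such $i$. Suppose it lies on both. Then $i$ and $j$ lie on the same piece of colour $w$, so $(*)$ applied to $R(j,w)$ gives $w\in M_i$. This contradicts $w\in L_i$.

\item Suppose an edge $p_ip_j$ is used twice. Then there are long paths $R(i,w)$ and $R(j,w')$ with
\[
f_i(w)=p_j,\qquad f_j(w')=p_i,
\]
and so $ij\in E(Q)$. If $w$ is present at $i$, then $\sigma_w(i)=j$ and $ij$ lies in a piece; the same holds if $w'$ is present at $j$. If neither is present, then neither $i$ nor $j$ is saturated, and $ij$ lies in a piece by Lemma~\ref{lem:packing}(c).

By Lemma~\ref{lem:packing}(a) and (b), and the symmetry between $i$ and $j$, we may assume that the piece containing $ij$ has a colour $t\in L_i$ with $\sigma_t(i)=j$. Then $f_i(t)=p_j$, so $t=w$. By $(*)$, the piece is the single edge $ij$ and $w\in M_j$. Hence $f_j(w)=p_i=f_j(w')$, which gives $w=w'\in M_j\cap L_j$, a contradiction.\qedhere
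\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extend}]
Keep the given paths between vertices of $W$. Join every other pair in $\{v\}\cup C\cup W$ by its edge, if that edge belongs to $G$. Since $N_H(v)=P$, this covers all pairs containing $v$. Join $c_i$ to $w\in L_i$ by $R(i,w)$. Finally, for $i<j$ with $c_ic_j\in H$, use
\begin{equation}\label{eq:cross}
c_i-p_j-p_i-c_j.
\end{equation}
This is a path of $G$, because its consecutive pairs have the common $H$-neighbours $c_j$, $v$ and $c_i$, respectively.

Every edge of~\eqref{eq:cross} runs between $\{p_i,c_i\}$ and $\{p_j,c_j\}$, so these paths are edge-disjoint from one another. A path from Proposition~\ref{prop:routes} uses an edge between these two sets only if $p_j\in S_i$ or $p_i\in S_j$, and either condition requires $c_ic_j\in G$. Thus the paths~\eqref{eq:cross} and $R(i,w)$ are all edge-disjoint. Each of their edges has an end in $P\cup Z$, so it is not a direct edge between branch vertices. The old paths lie in $G[W\cup Z]$, whereas no new path has an edge there. All internal vertices belong to $P\cup Z$, so the immersion is strong.
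\end{proof}

\section{Proof of the main theorem}\label{sec:main}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use induction on $n=|V(G)|$, the case $n=0$ being trivial, and put $H=\overline G$. If $\chi(G-x)=\chi(G)$ for some vertex $x$, the induction hypothesis for $G-x$ suffices. Otherwise~\eqref{eq:chi} gives $\nu(H-x)=\nu(H)$ for all $x$. That is, every vertex is missed by some maximum matching of $H$.

Let $v$ have maximum degree $D$ in $H$, and let $F$ be a maximum matching missing $v$. Then $F$ covers $P=N_H(v)=\{p_1,\ldots,p_D\}$. As $P$ is independent in $H$, the partner $c_i$ of $p_i$ lies outside $P\cup\{v\}$. Set
\[
C=\{c_1,\ldots,c_D\},\qquad Y=V(H)\setminus(\{v\}\cup P\cup C),\qquad m=\nu(H)-D.
\]
The other $m$ edges of $F$ form a maximum matching of $H[Y]$, so $\chi(G[Y])=|Y|-m$ by~\eqref{eq:chi}. By induction, $G[Y]$ has a strong clique immersion whose branch set $W$ has size $|Y|-m$. Thus $Z=Y\setminus W$ has size $m$.

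The vertex $p_i$ is missed by some maximum matching, and its $H$-neighbour $v$ is missed by $F$. By Lemma~\ref{lem:gallai}, $F$ covers every $H$-neighbour of $p_i$ in $Y$. Since $H$ is triangle-free, $N_H(p_i)$ contains at most one end of each edge of $F$, and hence $d_H(p_i,Y)\leq m=|Z|$. Also $d_H(c_i)\leq D$ by the choice of $v$. So~\eqref{eq:hyp} holds, and Theorem~\ref{thm:extend} gives a strong clique immersion in $G$ of order
\[
1+D+|Y|-m=(1+2D+|Y|)-\nu(H)=n-\nu(H)=\chi(G).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{AKL} F.~N. Abu-Khzam and M.~A. Langston, Graph coloring and the immersion order, in \emph{Computing and Combinatorics}, Lecture Notes in Comput. Sci. 2697 (2003), 394--403.
\bibitem{BKW} O.~V. Borodin, A.~V. Kostochka and D.~R. Woodall, List edge and list total colourings of multigraphs, \emph{J. Combin. Theory Ser. B} 71 (1997), 184--204.
\bibitem{B} F. Botler, C.~G. Fernandes, C.~N. Lintzmayer, R.~A. Lopes, S. Mishra, B.~L. Netto and M. Sambinelli, Immersions of large cliques in graphs with independence number 2 and bounded maximum degree, arXiv:2506.09768 (2025).
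\bibitem{Bu} S. Bustamante, Totally odd clique immersions in graphs with bounded independence number, arXiv:2611.28470 (2026).
\bibitem{C} A.~B.~G. Christiansen, The power of multi-step Vizing chains, in \emph{Proc. 55th ACM Symposium on Theory of Computing} (2023); arXiv:2210.07363.
\bibitem{CN} D. Cornaz and V.~H. Nguyen, K\H{o}nig's edge-colouring theorem for all graphs, \emph{Oper. Res. Lett.} 41 (2013), 592--596.
\bibitem{D} J.~C. Dahlke, The Abu-Khzam--Langston conjecture for graphs with $\alpha(G)=2$, arXiv:2605.28159 (2026).
\bibitem{DW} Z. Deng and C. Wu, Strong complete immersions in graphs with independence number two, arXiv:2611.00956 (2026).
\bibitem{Dh} A. Dhawan, Multigraph edge-coloring with local list sizes, arXiv:2307.12094 (2023).
\bibitem{GLW} G. Gauthier, T.-N. Le and P. Wollan, Forcing clique immersions through chromatic number, \emph{European J. Combin.} 81 (2019), 98--118.
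\bibitem{LM} F. Lescure and H. Meyniel, On a problem upon configurations contained in graphs with given chromatic number, \emph{Ann. Discrete Math.} 41 (1989), 325--331.
\bibitem{LP} L. Lov\'asz and M.~D. Plummer, \emph{Matching Theory}, North-Holland, 1986.
\bibitem{MS} V.~V. Mkrtchyan and E. Steffen, Maximum $\Delta$-edge-colorable subgraphs of class II graphs, \emph{J. Graph Theory} 70 (2012), 473--482.
\bibitem{T} J.~J.~M. Tan, A necessary and sufficient condition for the existence of a complete stable matching, \emph{J. Algorithms} 12 (1991), 154--178.
\bibitem{V} S. Vergara, Complete graph immersions in dense graphs, \emph{Discrete Math.} 340 (2017), 1019--1027.
\end{thebibliography}
\end{document}
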